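\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Ground state energy and central charge\\ of twisted Yangian based models}
\end{center}
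\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We determine the ground state energy of ``soliton non-preserving'' open spin chains with bulk symmetry $\gl_N$, for every $N\ge3$, and boundary symmetry $\mathfrak{so}_N$ or $\mathfrak{sp}_N$. For the alternating chain of even length we obtain the bulk and boundary energies in closed form, and prove that the leading finite-size correction is the conformal one with central charge $N-1$. Nothing is assumed about Bethe roots. We show that the fused double-row transfer matrices are completely positive maps, and deduce that their dominant eigenvalues have no zeros in a strip.}

\tableofcontents

\section{Introduction}

Open spin chains whose boundaries turn a particle into its antiparticle were introduced by Doikou \cite{Doi00}. They are called ``soliton non-preserving'', and their underlying algebra is the twisted Yangian $Y^\pm(\gl_N)$ of Olshanski \cite{Ols92}. Bethe equations for all $N$ were proposed in \cite{AAC04}. Bethe vectors were constructed by Gerrard, MacKay and Regelskis \cite{GMR19} for even $N$, and by Regelskis \cite{Reg23} for odd $N$.

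These works attach eigenvalues to solutions of Bethe equations, but they do not say which solution, if any, gives the ground state. The thermodynamic limit was studied in \cite{ADK14,ADK15} on the assumption that the ground state consists of filled seas of real roots. Boundary energies of other open chains are obtained in a similar way, from patterns of roots that are assumed or inferred numerically; see \cite{HQB87} and, for a recent rank two example, \cite{JLQ26}. The method of functional relations \cite{Str79,KP92,BPO96} assumes instead that certain eigenvalues have no zeros in a strip. For the periodic XXZ chain the required facts about Bethe roots were proved by Yang and Yang \cite{YY66} and Kozlowski \cite{Koz18}. We know of no proof of a formula for the boundary energy, or for the finite-size correction, of an open chain of higher rank.

In this paper we give such a proof for Doikou's chain, in every rank and for both types of boundary. The Hamiltonian acts in $(\C^N)^{\ot\ell}$, with $\ell$ even, and is
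\begin{equation}\label{H}
H=P_{12}+P_{\ell-1,\ell}+\sum_{j=1}^{\ell-2}\Big(P_{j,j+2}-\frac2N\big(Q_{j,j+1}Q_{j+1,j+2}+Q_{j+1,j+2}Q_{j,j+1}\big)\Big).
\end{equation}
Here $P$ is the permutation and $Q/N$ is the projector onto the $\mathfrak{so}_N$ or $\mathfrak{sp}_N$ singlet. For $N=4$ the bulk term is, up to sign and a constant, that of the ABJM spin chain \cite{MZ08}.

There are two main results. The first, Theorems \ref{T:zeros} and \ref{T:free}, concerns transfer matrices. At every even length the dominant eigenvalues of all fused transfer matrices have no zeros in a strip, and hence solve a system of integral equations. This yields the bulk and surface free energies of the associated vertex model, together with the first correction.

The second, Theorem \ref{T:energy}, says that the lowest eigenvalue of $H$ is
\begin{equation}\label{E0}
E_0(\ell)=\ell\,e_\infty+e^\pm_{\rm b}-\frac{\pi^2(N-1)}{6N\ell}+o(\ell^{-1}),
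\end{equation}
where, with $\psi=\Gamma'/\Gamma$ and the upper sign for $\mathfrak{so}_N$,
\begin{equation}\label{consts}
\begin{aligned}
e_\infty&=\frac2N\Big(\psi\big(1+\tfrac1N\big)-\psi\big(\tfrac12+\tfrac1N\big)-2\log2\Big)-1,\\
e^\pm_{\rm b}&=\frac2N\Big(\pi\pm\psi\big(\tfrac34+\tfrac1{2N}\big)\mp\psi\big(\tfrac14+\tfrac1{2N}\big)\Big).
\end{aligned}
\end{equation}
The third term in \eqref{E0} has the form $-\pi vc/(24\ell)$ predicted by conformal invariance \cite{BCN86,Aff86}, with $v=4\pi/N$ and $c=N-1$.

The usual Perron--Frobenius argument needs non-negative matrix entries, which are not available here. Instead we fold the chain at its midpoint and regard states as matrices, as in Lieb's spin reflection positivity \cite{Lie89}. For imaginary spectral parameter every fused transfer matrix then becomes a completely positive map. This prevents zeros of the dominant eigenvalue from crossing the edges of the strip when the chain is deformed. The boundaries enter through the transfer matrices of the chain with no sites, which turn out to be continuous Hahn polynomials up to elementary factors. The Hamiltonian comes from a real value of the spectral parameter, where positivity is lost, and we reach it by a separate argument in potential theory.

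Section \ref{sec:def} defines the model. In Section \ref{sec:fus} we derive the fusion hierarchy. In Section \ref{sec:dom} we study the dominant eigenvalue, and in Section \ref{sec:gs} the ground state energy. Three explicit computations are collected in Appendix \ref{sec:app}.

\section{Definitions and preliminaries}\label{sec:def}

We fix $N\ge3$. The letters $C$ and $\delta$ denote large and small positive constants, which may change from line to line and never depend on $\ell$ or on the eigenvalue considered. We write $f^\pm(u)=f(u\pm\frac12)$ and $\Sigma=\{u:|\re u|\le N/4\}$.

\subsection{Matrix operators}

Let $V=\C^N$. Put $G=1$ in the orthogonal case. In the symplectic case $N$ is even and $G$ is a real skew-symmetric orthogonal matrix. Upper signs always refer to the orthogonal case. We write $X^\top$ for the usual transpose and $X^t=GX^\top G^{-1}$. Let $P$ be the permutation of $V\ot V$ and $Q=P^{t_1}=P^{t_2}$. Then $Q$ is real symmetric and
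\[
Q^2=NQ,\qquad PQ=QP=\pm Q,\qquad QX_1=QX_2^t .
\]
We set $R(u)=1-P/u$, $\wh R(u)=1-Q/u$ and $r(u)=u^2/(u^2-1)$, so that $R(u)^{-1}=r(u)R(-u)$.

\subsection{Twisted Yangian and transfer matrix}

The defining relations of $Y^\pm(\gl_N)$, see \cite{Mol07} or \cite{Reg23} with $\rho=0$, are
\begin{gather}
R_{12}(u-v)S_1(u)\wh R_{12}(-u-v)S_2(v)=S_2(v)\wh R_{12}(-u-v)S_1(u)R_{12}(u-v),\nonumber\\
S(-u)^t=S(u)\pm\frac{S(u)-S(-u)}{2u}.\label{symm}
\end{gather}
The quantum space is $\cH=V^{\ot\ell}$ with $\ell$ even. Its sites carry alternately the vector representation of $\gl_N$ and its dual. Introduce Lax operators
\[
A(u)=u+\tfrac N4-P,\qquad B(u)=u-\tfrac N4+Q=-A(-u)^t .
\]
For odd $j$ put $L_j(u)=A_{0j}(u-c_j)$ and $\wh L_j(u)=B_{0j}(u+c_j)$. For even $j$ interchange $A$ and $B$. Then
\[
S(u)=\cL(u)\wh\cL(u),\qquad \cL=L_1\cdots L_\ell,\qquad \wh\cL(u)=\wh L_\ell(u)\cdots\wh L_1(u)=\cL(-u)^t
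\]
satisfies \eqref{symm}. The transfer matrix is $\tau(u)=\tr_0S(u)$. The second relation in \eqref{symm} gives $\tau(-u)=\tau(u)$.

The chain is \emph{homogeneous} if all $c_j=0$. Non-zero $c_j$ are needed only as a tool in Section \ref{sec:dom}. Put $u_*=-N/4$, so that $A(u_*)=-P$. The following lemma makes explicit the local Hamiltonian of \cite{Doi00,AAC04}. It is proved in Appendix \ref{app:H}.

\begin{lemma}\label{L:H}
For the homogeneous chain, $-\tau'(u_*)\tau(u_*)^{-1}$ is unitarily equivalent to
\[
H+\frac{2\ell}N\pm\frac8{N(N\mp2)} .
\]
\end{lemma}

\subsection{Scalar factors}

Set
\[
g(z)=\sqrt N\,\frac{\Gamma(\frac34+\frac zN)}{\Gamma(\frac14+\frac zN)},\qquad f_d(u)=g(d+u)\,g(d-u).
\]
For $d>-N/4$ the function $f_d$ is holomorphic and non-zero in $|\re u|<d+N/4$. It grows like $|\im u|$ in vertical strips. Since $g(z-\frac N4)g(z+\frac N4)=z$, we have
\begin{equation}\label{f-id}
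f_d(u-\tfrac N4)f_d(u+\tfrac N4)=d^2-u^2,\quad f_df_{d+N/2}=(d+\tfrac N4)^2-u^2,\quad f_d^+f_d^-=f_{d+1/2}f_{d-1/2}.
\end{equation}
Write $\bar a=N-a$ and define
\[
\beta_{a,s}=f_{(a+s)/2}\,f_{(\bar a+s)/2},\qquad
\varphi=\frac{f_{1/2\mp N/4}}{Nf_{N/4}},\qquad
F_a(u)=\frac{f_{-a/2}}{f_{a/2}}=\frac{\cos\frac{2\pi u}N-\sin\frac{\pi a}N}{\cos\frac{2\pi u}N+\sin\frac{\pi a}N}.
\]
The function $\varphi$ is holomorphic near $\Sigma$. It has no zeros in $\Sigma$ in the symplectic case, and only the simple zeros $u=\pm\frac12$ in the orthogonal case. For $1\le a\le N-1$,
\begin{equation}\label{Fbound}
|F_a(u)|\le\exp\big(-\delta e^{-2\pi|\im u|/N}\big)\qquad\text{when } |\re u|\le\tfrac N4-\tfrac14 .
\end{equation}

We call a family $\gamma_{a,s}(u)$ a \emph{gauge factor} if
$\gamma_{a,s}^+\gamma_{a,s}^-=\gamma_{a,s+1}\gamma_{a,s-1}=\gamma_{a+1,s}\gamma_{a-1,s}$.
By \eqref{f-id}, $\beta_{a,s}$ is one.

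\section{Fusion hierarchy}\label{sec:fus}

Fusion for open chains is well known \cite{MN92,BPO96,NO96}; see \cite{AV25} for a general framework. We need the exact scalar factors, so we give a derivation.

\subsection{Fused monodromy matrices}

For $\bm u=(u_1,\dots,u_k)$ define operators in $V^{\ot k}$ by
\[
K(\bm u)=\prod_{i<j}\wh R_{ij}(-u_i-u_j),\qquad K^+(\bm u)=\rho(\bm u)K(-\bm u)^\top,\qquad \rho(\bm u)=\prod_{i<j}r(u_i+u_j),
\]
with the first product in lexicographic order. The Yang--Baxter equation gives
\[
S(\bm u):=\prod_i^{\rightarrow}\Big(S_i(u_i)\prod_{j>i}^{\rightarrow}\wh R_{ij}(-u_i-u_j)\Big)
=\cL_1(u_1)\cdots\cL_k(u_k)\,K(\bm u)\,\wh\cL_1(u_1)\cdots\wh\cL_k(u_k).
\]
Let $V(\bm u)$ be the space $V^{\ot k}$ with the action of the Yangian $Y(\gl_N)$ given by $R_{01}(z+u_1)\cdots R_{0k}(z+u_k)$.

\begin{lemma}\label{L:trace}
Suppose that $u_i+u_j\notin\{0,\pm1\}$ for $i\ne j$.
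\begin{enumerate}
\item[(i)] The operators $K$, $K^+$ and the products of $k$ Lax operators at one site act on every subquotient $W$ of $V(\bm u)$. The trace $T[W]=\tr_WK^+(\bm u)S(\bm u)\in\End\cH$ is additive in $W$ and depends only on its class in the Grothendieck group, also when the entries of $\bm u$ are rearranged.
\item[(ii)] If $\bm u=(\bm u',\bm u'')$ and $W'\subset V(\bm u')$, $W''\subset V(\bm u'')$ are submodules, then $T[W'\ot W'']=T[W']\,T[W'']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathbb A$ be the algebra of $\End(V^{\ot k})$-valued polynomials $X(\bm u)$ such that
\[
\check R_i(u_i-u_{i+1})X(\bm u)=X(\dots,u_{i+1},u_i,\dots)\check R_i(u_i-u_{i+1}),\qquad \check R_i=P_{i,i+1}R_{i,i+1},
\]
for all $i$. The Yangian maps into $\mathbb A$, and we claim that it maps onto it. The top degree part of $X\in\mathbb A$ is a symmetric tensor in $(\End V[u])^{\ot k}$. Symmetric tensors are generated by the sums $\sum_ix_iu_i^m$ with $x\in\End V$, and these sums are the top degree parts of the images of the generators. The claim follows by induction on the degree.

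By the Yang--Baxter equation, the matrix entries in $\cH$ of each operator in (i) belong to $\mathbb A$ after multiplication by a symmetric polynomial in $\bm u$ that does not vanish under our hypothesis. So each operator acts, for all rearrangements of $\bm u$, as one and the same element of $Y(\gl_N)\ot\End\cH$. This proves (i).

(ii) We have $S(\bm u)=S(\bm u')\mathbf RS(\bm u'')$ and $K^+(\bm u)=K^+(\bm u'')\widetilde{\mathbf R}K^+(\bm u')$. Here $\mathbf R$ is the product of the $\wh R_{ij}$ joining the two groups, and $\widetilde{\mathbf R}=((\mathbf R^{t'})^{-1})^{t'}$, where $t'$ transposes the first group. Write $\mathbf R=\sum_\mu x_\mu\ot y_\mu$. By (i) we may take the $x_\mu$ in the algebra of operators preserving $W'$. The same then holds for $\widetilde{\mathbf R}=\sum_\nu\tilde x_\nu\ot\tilde y_\nu$, and $\sum x_\mu\tilde x_\nu\ot\tilde y_\nu y_\mu=1$. Cyclicity of the trace gives
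\[
\tr_{W'}\big(\widetilde{\mathbf R}K^+(\bm u')S(\bm u')\mathbf R\big)=T[W']\ot1 .
\]
Taking the trace over $W''$ completes the proof.
\end{proof}

\subsection{The T-system}

Let $0\le a\le N$, $s\ge0$ and $k=as$. Number the boxes of the rectangle with $a$ rows and $s$ columns row by row, and let $\kappa_i$ be the content (column minus row) of box $i$. Let $W_{a,s}\subset V^{\ot k}$ be the joint eigenspace of the Jucys--Murphy elements with eigenvalues $\kappa_i$. It is a real subspace and an irreducible $\gl_N$-module of highest weight $(s^a)$. We denote its dimension by $d_{a,s}$. On $V\ot W_{a,s}$ one has \cite[Section 6.5]{Mol07}
\begin{equation}\label{JM}
R_{01}(z-\kappa_1)\cdots R_{0k}(z-\kappa_k)=1-z^{-1}(P_{01}+\dots+P_{0k}).
\end{equation}
Put $u_i=u+\frac{s-a}2-\kappa_i$. Then $W_{a,s}$ is a submodule $W_{a,s}(u)\subset V(\bm u)$, and $u_{k+1-i}=2u-u_i$.

Let $J$ reverse the order of the $k$ factors. The space $W_{a,s}$ consists of the row-symmetric vectors in its isotypic component, and $J$ normalises the row group. So $J$ acts on $W_{a,s}$ as a sign.

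By \eqref{JM}, the product of $k$ Lax operators at site $j$ acts on $W_{a,s}\ot V$ as a scalar multiple of
\[
A_{a,s}(u)=u+\tfrac N4+\tfrac{s-a}2-\sum_iP_{ij}\qquad\text{or}\qquad B_{a,s}(u)=-A_{a,s}(-u)^t .
\]
(For $B$, transpose at the site and conjugate by $J$.) The scalars are
\[
\frac{\prod_i(u_i+\frac N4)}{u+\frac N4+\frac{s-a}2}\qquad\text{and}\qquad\frac{\prod_i(u_i-\frac N4)}{u-\frac N4-\frac{s-a}2},
\]
and both are gauge factors. For $1\le a\le N-1$ and $s\ge1$, the operators $A_{a,s}(u)$ and $B_{a,s}(u)$ are normal. Their eigenvalues, found from the Casimir element, are respectively
\begin{equation}\label{eigs}
u+\tfrac N4\pm\tfrac{a+s}2\qquad\text{and}\qquad u+\tfrac N4\pm\tfrac{\bar a+s}2 ,
\end{equation}
with both signs occurring.

Define $\cL_{a,s}$ and $\wh\cL_{a,s}$ like $\cL$ and $\wh\cL$, using $A_{a,s}$ and $B_{a,s}$. From now on $K$ and $K^+$ are restricted to $W_{a,s}$. Set
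\[
T_{a,s}(u)=\tr_{W_{a,s}}\big(K^+\cL_{a,s}K\wh\cL_{a,s}\big),\qquad T^\emptyset_{a,s}(u)=\tr_{W_{a,s}}(K^+K).
\]

\begin{prop}\label{P:T}
The operators $T_{a,s}(u)$ commute. For $1\le a\le N-1$ and $s\ge1$,
\begin{equation}\label{T}
T_{a,s}^+T_{a,s}^-=T_{a,s+1}T_{a,s-1}+T_{a+1,s}T_{a-1,s}.
\end{equation}
The scalar functions $T^\emptyset_{a,s}$ satisfy the same relation.
\end{prop}

\begin{proof}
The Grothendieck ring of $Y(\gl_N)$ is commutative, and the classes of the modules $W_{a,s}(u)$ satisfy \eqref{T} in it \cite{BR90,LM21}. The three terms involve the same multiset of parameters $u_i$. Apply Lemma \ref{L:trace} and remove the gauge factors.
\end{proof}

\subsection{The empty chain}

\begin{lemma}\label{L:K}
Let $u\ne0$ be imaginary. Then $\rho>0$, the matrix $K$ is invertible and symmetric in a real orthonormal basis of $W_{a,s}$, and $K^+=\rho\ol K$. In particular $T^\emptyset_{a,s}(u)=\rho\|K\|_2^2>0$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
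\end{lemma}

\begin{proof}
The numbers $u_i+u_j$ are non-real, so $K$ is invertible. They are symmetric about the imaginary axis, so $\rho>0$.

The matrix $K$ commutes with $O_N$ or $Sp_N$. The restriction of $W_{a,s}$ to this group is multiplicity free \cite{Oka98}, with self-dual summands. Hence the projectors onto the summands are real symmetric, and $K$ is symmetric.

Reordering commuting factors gives $K(u_k,\dots,u_1)=JK(\bm u)^\top J$ on $V^{\ot k}$. Since $-u_i=\bar u_{k+1-i}$, we get $K(-\bm u)^\top=J\ol{K(\bm u)}J$. Now restrict to $W_{a,s}$.
\end{proof}

The next lemma is proved in Appendix \ref{app:Hahn}.

\begin{lemma}\label{L:empty}
We have $T^\emptyset_{a,s}=d_{a,s}h_{a,s}\gamma_{a,s}$, where $\gamma_{a,s}$ is a rational gauge factor whose zeros and poles lie in $\frac12\Z$, and $h_{a,s}$ is a monic even or odd polynomial with real zeros. For $1\le a\le N-1$ and $s\ge1$, the zeros of $h_{a,s}$ in $[-\frac12,\frac12]$ consist at most of a simple zero at $0$.

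In the orthogonal case $h_{a,1}=u$ for all $a$. In the symplectic case $\deg h_{a,1}=a$, and
\[
h_{N-1,1}=u\prod_{j=1}^{N/2-1}\big(u^2-(j+\tfrac12)^2\big),\qquad h_{N,1}=\prod_{j=1}^{N/2}(u^2-j^2).
\]
\end{lemma}

\subsection{Normalised transfer matrices}

Put $\bt_{a,s}=T_{a,s}/T^\emptyset_{a,s}$ and
\[
p_{a,s}=\frac{T^\emptyset_{a,s+1}T^\emptyset_{a,s-1}}{(T^{\emptyset}_{a,s})^+(T^{\emptyset}_{a,s})^-},\qquad
q_{a,s}=\frac{T^\emptyset_{a+1,s}T^\emptyset_{a-1,s}}{(T^{\emptyset}_{a,s})^+(T^{\emptyset}_{a,s})^-}=1-p_{a,s}.
\]
On the imaginary axis $p_{a,s}$ and $q_{a,s}$ take values in $[0,1]$ and are positive for $u\ne0$. A \emph{joint eigenvalue} is the collection of eigenvalues $t_{a,s}(u)$ of all $\bt_{a,s}(u)$ on a common eigenvector. It satisfies
\begin{equation}\label{t}
t_{a,s}^+t_{a,s}^-=p_{a,s}\,t_{a,s+1}t_{a,s-1}+q_{a,s}\,t_{a+1,s}t_{a-1,s}.
\end{equation}

Let $1\le a\le N-1$ and $s\ge1$. By Lemma \ref{L:empty}, the rational function $K^+\ot K/T^\emptyset_{a,s}$ has only real poles, and none in $0<|u|<\frac12$. By Lemma \ref{L:K} it is bounded on the imaginary axis. Hence $\bt_{a,s}$ is holomorphic in $|\re u|<\frac12$. Also $\bt_{a,s}\sim u^{2\ell}$ at infinity.

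For the homogeneous chain put $\theta_{a,s}=t_{a,s}/\beta_{a,s}^\ell$. These functions satisfy \eqref{t} too. When $s=0$ or $a\in\{0,N\}$ the fused Lax operators are scalars, and \eqref{f-id} gives
\begin{equation}\label{bc}
\theta_{0,s}=\theta_{N,s}=1,\qquad\theta_{a,0}=F_a^\ell .
\end{equation}

\begin{lemma}\label{L:bounds}
For every joint eigenvalue of the homogeneous chain the following hold.
\begin{enumerate}
\item[(i)] $|\theta_{a,s}(ix)|\le d_{a,s}^3$ for real $x$.
\item[(ii)] There is a finite set $Z\subset\R$, independent of $\ell$, such that $\theta_{a,1}$, $\theta_{a,2}$, $p_{a,1}$ and $q_{a,1}^{\pm1}$ are bounded in $\Sigma$ outside any neighbourhood of $Z$, uniformly in $\ell$.
\item[(iii)] $\theta_{1,1}$ is even, holomorphic in $|\re u|<\frac N4+1$, and bounded by $C$ in $\Sigma$. Moreover $\theta_{N-1,1}(u)=\ol{\theta_{1,1}(\bar u)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
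On $\re u=-N/4$, formulas \eqref{eigs} and \eqref{f-id} show that $\cL_{a,s}/\beta_{a,s}^{\ell/2}$ is unitary. On $\re u=N/4$ its transpose in $W_{a,s}$ is unitary, so its norm is at most $d_{a,s}$. The maximum principle gives
\[
\|\cL_{a,s}\|\le d_{a,s}|\beta_{a,s}|^{\ell/2}\quad\text{in }\Sigma,
\]
and likewise for $\wh\cL_{a,s}$. Thus $|\theta_{a,s}|\le d_{a,s}^3\|K^+\|\|K\|/|T^\emptyset_{a,s}|$ in $\Sigma$. With Lemmas \ref{L:K} and \ref{L:empty} this gives (i) and (ii).

We have $\bt_{1,1}=\tau/N$, which gives the first part of (iii). Identify $W_{N-1,1}$ with $V$ so that $\sum_iP_{ij}$ becomes $1-Q$. Then $K$ is a scalar, $A_{N-1,1}=B$ and $B_{N-1,1}=A$. Hence $N\bt_{N-1,1}(u)$ is $\tau(u)$ with $A$ and $B$ interchanged. This operator is $\tau(u)^\top=\tau(\bar u)^\dagger$.
\end{proof}

\section{Dominant eigenvalue}\label{sec:dom}

\subsection{Complete positivity}

Let $\cH'$ be the tensor product of the sites $j>\ell/2$. A prime marks the monodromy matrices of this half-chain. We allow complex inhomogeneities $\bm c=(c_j)_{j>\ell/2}$, and choose the others by the rule $c_{\ell+1-j}=-\bar c_j$.

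\begin{lemma}\label{L:CP}
There is an identification $\cH\cong\End\cH'$, independent of $a$, $s$ and $u$, under which, for imaginary $u$,
\[
\bt_{a,s}(u):X\mapsto\sum_{m,n}\mathcal S_{mn}X\mathcal S_{mn}^\dagger,\qquad
\mathcal S=\cL'_{a,s}\,\frac K{\|K\|_2}\,\wh\cL'_{a,s}.
\]
Here $m,n$ label a real orthonormal basis of $W_{a,s}$. At $u=0$ we take the limit of $K/\|K\|_2$ from above.
\end{lemma}

\begin{proof}
Let $\cL''$ and $\wh\cL''$ be the fused monodromy matrices of the sites $j\le\ell/2$. With $\top$ acting in $W_{a,s}$,
\[
T_{a,s}=\sum_{m,n}\big(\cL''^{\top}K^{+\top}\wh\cL''^{\top}\big)_{mn}\ot\big(\cL'_{a,s}K\wh\cL'_{a,s}\big)_{mn}.
\]
Transposition reverses the order of the sites. For imaginary $u$ we have
\[
A_{a,s}(u-c)^t=-\ol{B_{a,s}(u+\bar c)},
\]
and the same with $A$ and $B$ interchanged. Sites $j$ and $\ell+1-j$ have opposite parity. So each transposed Lax operator is minus the complex conjugate of its mirror image. The difference between $\top$ and $t$ is absorbed by conjugating each left site by $G$. Finally, $K^{+\top}=\rho\ol K$ by Lemma \ref{L:K}. Thus the first tensor factor is $\rho$ times the complex conjugate of the second. Dividing by $T^\emptyset_{a,s}$ gives the claim.
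\end{proof}

The next argument is in the spirit of the solution of the quantum inverse problem \cite{MT00}.

\begin{lemma}\label{L:irr}
For $\bm c=0$, the entries of the matrices $\cL'(u)\wh\cL'(u)$, $u\in\C$, generate $\End\cH'$.
\end{lemma}

\begin{proof}
We use induction on the number of sites, allowing the first site to be of either type. Call it $1$. The monodromy matrix is $A_{01}X_0B_{01}$ or $B_{01}X_0A_{01}$, where $X$ is the monodromy matrix of the other sites. At $u_*$ it equals
\[
X_1\big(\tfrac N2P_{01}\mp Q_{01}\big)\qquad\text{or}\qquad\big(\tfrac N2P_{01}\mp Q_{01}\big)X_1,
\]
and $X_1$ is invertible. The map $e\mapsto\frac N2e\mp e^t$ of $\End V$ is bijective because $N\ne2$. So the entries span $X_1\End V_1$ or $(\End V_1)X_1$. The algebra therefore contains $X_1$, its inverse, and $\End V_1$. Multiplying by $A_{01}^{-1}$ and $B_{01}^{-1}$, we see that it contains the entries of $X(u)$ for generic $u$.
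\end{proof}

\subsection{Zeros of the dominant eigenvalue}

Let $\sigma(x)=1/(2\cosh\pi x)$. In convolutions, and throughout Section \ref{sec:limit}, we regard functions of $u=ix$ as functions of $x\in\R$.

\begin{thrm}\label{T:zeros}
The homogeneous chain of any even length has a joint eigenvalue of multiplicity one with the following properties, for all $1\le a\le N-1$ and $s\ge1$.
\begin{enumerate}
\item[(i)] For every real $x$, $t_{a,s}(ix)$ is the spectral radius of $\bt_{a,s}(ix)$.
\item[(ii)] $t_{a,s}$ has no poles in $|\re u|\le\frac12$ and no zeros in $|\re u|<\frac12$.
\item[(iii)] With the boundary values \eqref{bc},
\begin{equation}\label{TBA}
\log\theta_{a,s}=\sigma*\log\big(p_{a,s}\theta_{a,s+1}\theta_{a,s-1}+q_{a,s}\theta_{a+1,s}\theta_{a-1,s}\big).
\end{equation}
\end{enumerate}
\end{thrm}

We call it the \emph{dominant} eigenvalue.

\begin{proof}
\emph{Step 1: a positive eigenvector.} We use the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EHK78}. It says that if the operators $X_m$ have no common proper non-zero invariant subspace, then the spectral radius of $X\mapsto\sum X_mXX_m^\dagger$ is a simple eigenvalue with a positive definite eigenvector.

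The conclusion of Lemma \ref{L:irr} holds on a Zariski open set $\Omega_0$ of values of $\bm c$ containing $0$. For $\bm c\in\Omega_0$, apply the theorem to the sum of $\bt_{1,1}(ix)$ over $\ell+1$ distinct values of $x$. By commutativity, the resulting vector is a common eigenvector of all $\bt_{a,s}(u)$. If a completely positive map has a positive definite eigenvector, then the eigenvalue is its spectral radius, and is positive unless the map is zero. This proves (i) on $\Omega_0$.

For fixed $a$ and $s$, the eigenvalue $t_{a,s}(u;\bm c)$ is a polynomial of fixed degree and fixed leading coefficient, divided by a polynomial $D(u)$ that does not depend on $\bm c$. Its coefficients are continuous in $\bm c$, since spectral radii are. It is real on the imaginary axis, so there $t_{a,s}^+t_{a,s}^-=|t_{a,s}(ix+\frac12)|^2$. By \eqref{t} it has no poles on $\re u=\pm\frac12$. We may therefore take $D$ without zeros in $|\re u|\le\frac12$.

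\emph{Step 2: no zeros on the edges.} Let $\Omega\subset\Omega_0$ be the subset on which $c_i\pm c_j\notin\frac14\Z$ for $i\ne j$, and $2c_j\notin\frac14\Z$. It is the complement of a locally finite union of complex hypersurfaces and an algebraic set, so it is connected and dense.

A fused Lax operator is singular only when its argument lies in $\frac14\Z$. So for $\bm c\in\Omega$ and imaginary $u$, at most one Lax factor of $\mathcal S$ is singular, and none is at $u=0$. For $1\le a\le N-1$ and $s\ge1$ no Lax factor vanishes, and $K$ is invertible for $u\ne0$. Hence $\mathcal S\ne0$, and $t_{a,s}>0$ on the imaginary axis.

The boundary values $t_{a,0}$, $t_{0,s}$ and $t_{N,s}$ are squared moduli of products of scalar Lax factors. They are positive at $u=0$, where $p_{a,s}+q_{a,s}=1$. For $u\ne0$, both terms on the right of \eqref{t} could vanish only if $s=1$ and $t_{1,0}=t_{0,1}=0$, or $s=1$ and $t_{N-1,0}=t_{N,1}=0$. At most one of the arguments $u\pm c_j$ lies in $\frac14\Z$, and the two corresponding scalar factors differ by $1$, so this is impossible.

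Thus $t_{a,s}$ has no zeros on $\re u=\pm\frac12$. Its number of zeros in the strip is therefore constant on $\Omega$.

\emph{Step 3: counting the zeros.} Fix $a$ and $s$, and let all $\re c_j\to+\infty$ within $\Omega$. Choose $\varepsilon>0$ such that $D$ has no zeros in $|\re u|\le\frac12+\varepsilon$ and $K^+\ot K/T^\emptyset_{a,s}$ has no poles on the boundary of this strip. On that boundary each Lax operator, divided by its argument, tends to $1$ uniformly. Hence
\[
t_{a,s}\Big/\prod_{j=1}^\ell(u^2-c_j^2)\longrightarrow1
\]
uniformly on the boundary, and by the maximum principle also inside. So the number of zeros is $0$. Letting $\bm c\to0$ within $\Omega$ and using Hurwitz's theorem gives (ii).

Finally, $\log|\theta_{a,s}|$ is harmonic in $|\re u|<\frac12$. It has at most logarithmic singularities on the edges and tends to $0$ at infinity. The Poisson formula for the strip and \eqref{t} give (iii).
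\end{proof}

\subsection{Thermodynamic limit}\label{sec:limit}

Let $\mathsf I$ be the adjacency matrix of the Dynkin diagram $A_{N-1}$, and let $\mathsf C=2-\mathsf I$. The matrix kernel $\cG=\sum_{n\ge0}\mathsf I^n\sigma^{*(n+1)}$ is positive, even and symmetric. Its Fourier transform is $(2\cosh\frac\omega2-\mathsf I)^{-1}$, and
\begin{equation}\label{G}
\cG_{1b}(x)=\frac1N\,\frac{\sin(\pi b/N)}{\cosh(2\pi x/N)-\cos(\pi b/N)}.
\end{equation}
The scaling limit of \eqref{TBA} will be the system
\begin{equation}\label{kink}
\log y_{a,s}=\sigma*\log(y_{a,s+1}y_{a,s-1}+y_{a+1,s}y_{a-1,s}),\qquad y_{0,s}=y_{N,s}=1,
\end{equation}
with $y_{a,0}=\exp(-\sin\frac{\pi a}N\,e^{-2\pi x/N})$. We call a solution \emph{admissible} if $1\le y_{a,s}\le d_{a,s}^4$ for $s\ge1$. Put $Y_{a,s}=y_{a,s+1}y_{a,s-1}/(y_{a+1,s}y_{a-1,s})$.

The integral below is evaluated by the dilogarithm method of \cite{KP92}. Uniqueness for finite systems of this kind was studied in \cite{HR20}.

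\begin{lemma}\label{L:kink}
There is at most one admissible solution. It satisfies
\[
\sum_{a=1}^{N-1}\sin\frac{\pi a}N\int_\R e^{-2\pi x/N}\log(1+Y_{a,1})\,dx=\frac{\pi N(N-1)}{12}.
\]
\end{lemma}

\begin{proof}
\emph{Comparison.} Let $y$ and $\tilde y$ be admissible solutions of \eqref{kink} with any boundary data $0\le y_{a,0}\le\tilde y_{a,0}$. We claim that $y\le\tilde y$. Put $w_{a,s}=\max(0,\sup_x\log(y_{a,s}/\tilde y_{a,s}))$ for $s\ge1$, and $w_{a,0}=0$. Since $\int\sigma=\frac12$,
\[
2w_{a,s}\le\max(w_{a,s+1}+w_{a,s-1},\,w_{a+1,s}+w_{a-1,s}).
\]
Also $w_{a,s}=O(\log s)$. If $w\ne0$, then $w_{a,s}-\varepsilon sa\bar a$ attains a positive maximum for small $\varepsilon>0$. Take a maximiser with the least $s$. The function $sa\bar a$ is linear in $s$ and strictly concave in $a$, so the inequality above fails there. This proves the claim, and with it uniqueness.

Comparing $y$ with its translates shows that it is increasing in $x$. Its limits at $\pm\infty$ are constant admissible solutions, with $y_{a,0}=1$ and $y_{a,0}=0$ respectively. By uniqueness they are $d_{a,s}$ and $d_{a,s-1}$.

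\emph{The integral.} Introduce the vectors $l_s=(\log y_{a,s})_a$, $\Lambda_s=(\log(1+Y_{a,s}))_a$ and $\mathbf d_s=(\log d_{a,s})_a$. Then $\log Y_s=l_{s+1}+l_{s-1}-\mathsf Il_s$. For $s\ge1$ we have $l_s=\cG*\Lambda_s$, the derivatives $l_s'$ and $\Lambda_s'$ are integrable, and $\Lambda_s=\mathsf Cl_s$ at $\pm\infty$. The symmetry of $\cG$ gives, for $s,s'\ge1$ and $\mathsf X\in\{1,\mathsf I\}$,
\[
\int\langle\mathsf Xl_s',\Lambda_{s'}\rangle+\int\langle\mathsf Xl_{s'}',\Lambda_s\rangle=\big[\langle\mathsf Xl_s,\mathsf Cl_{s'}\rangle\big]_{-\infty}^{\infty}.
\]
We compute $I_n=\sum_{s=1}^n\int\langle(\log Y_s)',\Lambda_s\rangle$ in two ways. By the last identity the sum telescopes to
\[
I_n=\int\langle l_0',\Lambda_1\rangle+\int\langle l_{n+1}',\Lambda_n\rangle+\langle\mathbf d_{n-1}-\tfrac12\mathsf I\mathbf d_n,\mathsf C\mathbf d_n\rangle .
\]
Now $l_{n+1}$ is increasing, $\mathbf d_{n+1}-\mathbf d_n=O(1/n)$, and $\Lambda_n$ and $\mathbf d_n$ are $O(\log n)$. Hence
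\[
I_n=\int\langle l_0',\Lambda_1\rangle+\tfrac12|\mathsf C\mathbf d_n|^2+o(1).
\]
On the other hand, $(\log Y)'\log(1+Y)$ is the derivative of $-\mathrm{Li}_2(-Y)$. Since $Y_{a,s}(-\infty)=Y_{a,s-1}(+\infty)$ and $Y_{a,1}(-\infty)=0$, we get
\[
I_n=-\sum_a\mathrm{Li}_2(-Y_{a,n}(+\infty))=\tfrac12|\mathsf C\mathbf d_n|^2+\tfrac{\pi^2}6(N-1)+o(1).
\]
Here we used that $1+Y_{a,n}(+\infty)=e^{(\mathsf C\mathbf d_n)_a}=(a+n)(\bar a+n)/(a\bar a)$ tends to infinity. Thus $\int\langle l_0',\Lambda_1\rangle=\pi^2(N-1)/6$, which is the claim.
\end{proof}

\begin{thrm}\label{T:free}
Let $\Lambda_\ell(x)$ be the spectral radius of $\tau(ix)$ for the homogeneous chain. As $\ell\to\infty$ through even integers, locally uniformly in $x\in\R$,
\[
\log\Lambda_\ell(x)=\ell\log\big(f_1f_{N/2}\big)(ix)+\log\frac{f_{1/2\mp N/4}(ix)}{f_{N/4}(ix)}+\frac{\pi(N-1)}{12\ell}\cosh\frac{2\pi x}N+o(\ell^{-1}).
\]
\end{thrm}

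\begin{proof}
Take the dominant eigenvalue and put
\[
Y^{(\ell)}_{a,s}=\frac{p_{a,s}\theta_{a,s+1}\theta_{a,s-1}}{q_{a,s}\theta_{a+1,s}\theta_{a-1,s}}\ge0.
\]
Solving the linear part of \eqref{TBA} gives
\begin{equation}\label{TBA2}
\log\theta_{a,s}=\sum_b\cG_{ab}*\big(\log q_{b,s}+\log(1+Y^{(\ell)}_{b,s})\big).
\end{equation}
Hence $\theta_{a,s}$ is bounded below by a positive constant independent of $\ell$. Together with Lemma \ref{L:bounds} this gives $Y^{(\ell)}_{b,1}\le CF_b^\ell/q_{b,1}$.

Put $x_\ell=\frac N{2\pi}\log4\ell$. By \eqref{TBA} and the two-sided bounds, the functions $d_{a,s}\theta_{a,s}(x+x_\ell)$ are equicontinuous for each $a$ and $s\ge1$. We have $F_a(x+x_\ell)^\ell\to y_{a,0}(x)$, and $T^\emptyset_{a,s}\to d_{a,s}$ at infinity. So every subsequential limit $y$ solves \eqref{kink}. It satisfies $y_{a,s}\le d_{a,s}^4$. Dropping the first term in \eqref{kink} gives $l_s\ge\mathsf I\,\sigma*l_s$ with $l_s$ bounded, and iteration gives $l_s\ge0$. Thus $y$ is admissible, and the whole sequence converges to it. The same holds with $x$ replaced by $-x$.

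In Appendix \ref{app:F} we show that $\sum_b\cG_{1b}*\log q_{b,1}=\log\varphi$. It remains to estimate
\[
\sum_b\int\cG_{1b}(x-x')\log\big(1+Y^{(\ell)}_{b,1}(x')\big)\,dx'.
\]
The range $|x'|\le1$ contributes $O(e^{-\delta\ell})$, since $q_{b,1}$ vanishes only at $0$ and to finite order. For $x'\ge1$ put $x'=x_\ell+x''$. By \eqref{G},
\[
\ell\,\cG_{1b}(x-x')\to\frac1{2N}\sin\frac{\pi b}N\,e^{2\pi(x-x'')/N}.
\]
By \eqref{Fbound}, $\ell$ times the integrand is at most $Ce^{-2\pi x''/N}\exp(-\delta e^{-2\pi x''/N})$. Dominated convergence and Lemma \ref{L:kink} give the contribution $\pi(N-1)e^{2\pi x/N}/(24\ell)+o(\ell^{-1})$. The range $x'\le-1$ gives the same with $-x$ in place of $x$. Finally, $\Lambda_\ell=N\beta_{1,1}^\ell\theta_{1,1}$.
\end{proof}

\begin{rmk}
At the isotropic point $x=0$ the correction is $2\cdot\pi c/(24\ell)$ with $c=N-1$. This is the conformal prediction \cite{BCN86} for two rows of a strip of width $\ell$, and it involves no velocity.
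\end{rmk}

\section{Ground state energy}\label{sec:gs}

In this section the chain is homogeneous, $\ell$ is large, and the joint eigenvalue is arbitrary. We write $\theta_a=\theta_{a,1}$ and $q_a=q_{a,1}$. By \eqref{t}, \eqref{bc} and Lemma \ref{L:bounds},
\begin{equation}\label{defect}
\theta_a^+\theta_a^--q_a\theta_{a+1}\theta_{a-1}=D_a,\qquad|D_a|\le C|F_a|^\ell
\end{equation}
in $\Sigma$ outside any fixed neighbourhood of $Z$.

\subsection{Inversion relation}

We want to divide $\theta_1$ by $\varphi$. In the orthogonal case $q_1(0)=0$, so \eqref{t} at $u=0$ and Lemma \ref{L:bounds} give $|\theta_1(\frac12)|^2\le CF_1(0)^\ell$. Thus $\theta_1$ is exponentially small at the zeros of $\varphi$. Let $\chi$ be the multiple of $(u^2-N^2/16)^2/(u^2-N^2)^2$ with $\chi(\frac12)=1$. Define
\[
\zeta=\frac{\theta_1-\theta_1(\frac12)\chi}\varphi\quad\text{(orthogonal case)},\qquad
\zeta=\frac{\theta_1}\varphi\quad\text{(symplectic case)}.\]
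Then $\zeta$ is even, holomorphic near $\Sigma$, bounded by $C$ in $\Sigma$, and has a non-zero limit at infinity. In both cases $\theta_1=\varphi\zeta+O(e^{-\delta\ell})$ in $\Sigma$, and the error vanishes to second order at $\pm u_*$.

\begin{lemma}\label{L:inv}
There is $x_0>0$ such that, with $\lambda(x)=\delta\ell e^{-2\pi|x|/N}$,
\begin{align}
\big|\log|\zeta(u_*+ix)|\big|&\le e^{-\delta\ell}x^2&&\text{for }|x|\le x_0,\label{inv1}\\
\big||\zeta(u_*+ix)|^2-1\big|&\le Ce^{-\lambda(x)}\prod_{a=1}^{N-2}\big|\theta_a\big(u_*+ix+\tfrac{a+1}2\big)\big|^{-1}&&\text{for }|x|\ge x_0/2.\label{inv2}
\end{align}
\end{lemma}

\begin{proof}
Put $u=ix$ and $v_a=u-\frac N4+\frac a2$. By Lemma \ref{L:bounds}(iii), $|\theta_1(v_0)|^2=\theta_1(v_0)\theta_{N-1}(v_N)$. Telescoping and Lemma \ref{L:empty} give
\begin{equation}\label{prodq}
\prod_{a=1}^{N-1}q_a(v_a)=\frac{T^\emptyset_{N,1}(v_{N-1})}{T^\emptyset_{1,1}(v_0)T^\emptyset_{N-1,1}(v_N)}
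=\frac{(\frac N4\mp\frac12)^2-u^2}{N^2(\frac{N^2}{16}-u^2)}=|\varphi(v_0)|^2 ,
\end{equation}
which is bounded below.

The product $T_{1,1}(v_0)T_{N-1,1}(v_N)$ is a trace over $V(v_0)\ot W_{N-1,1}(v_N)$. Identify this space with $V\ot V$ as in Lemma \ref{L:bounds}. It contains the one-dimensional submodule $W_{N,1}(v_{N-1})$, which is the image of $Q_{12}$. The two kinds of Lax operators at site $j$ are
\[
(u-P_{1j})(u+Q_{2j})\qquad\text{and}\qquad(u-\tfrac N2+Q_{1j})(u+\tfrac N2-P_{2j}).
\]
On the submodule they act as $u^2-1$ and $u^2-N^2/4$. By \eqref{f-id} and \eqref{prodq}, the submodule contributes exactly $|\varphi(v_0)|^2$ to $|\theta_1(v_0)|^2$. On the quotient the first Lax operator vanishes at $u=0$, because $P_{1j}Q_{2j}=Q_{12}P_{1j}$. It occurs $\ell$ times. The $K$-matrices do not depend on $\ell$, so the quotient contributes at most $(C|x|)^{\ell-k_0}$ for small $x$, with $k_0$ fixed. This proves \eqref{inv1}.

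Next put $\varrho_a=\theta_a(v_{a-1})/\theta_{a-1}(v_a)$. Equation \eqref{defect} at $v_a$ reads
\[
\varrho_a=q_a(v_a)\varrho_{a+1}+\frac{D_a(v_a)}{\theta_a(v_{a+1})\theta_{a-1}(v_a)} .
\]
Here $\varrho_1=\theta_1(v_0)$ and $\varrho_N=1/\theta_{N-1}(v_N)$. Iterate from $a=1$ to $N-1$ and multiply by $\theta_{N-1}(v_N)$. Then \eqref{prodq}, \eqref{Fbound} and the upper bounds on the $\theta_a$ give \eqref{inv2}.
\end{proof}

\subsection{The energy}

Let $E$ be the eigenvalue of $H$ that corresponds to our joint eigenvalue by Lemma \ref{L:H}. We have
\[
e(d):=-\frac{f_d'(u_*)}{f_d(u_*)}=\frac2N\Big(\psi\big(1+\tfrac dN\big)-\psi\big(\tfrac12+\tfrac dN\big)\Big)-\frac1d .
\]
The constants \eqref{consts} are
\[
e_\infty=e(1)+e(\tfrac N2)-\tfrac2N,\qquad e^\pm_{\rm b}=e(\tfrac12\mp\tfrac N4)-e(\tfrac N4)\mp\tfrac8{N(N\mp2)} .
\]
Therefore
\[
\mathcal E:=E-\ell e_\infty-e_{\rm b}^\pm=-\zeta'(u_*)/\zeta(u_*).
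\]
The following proposition compares the low-lying spectra of $H$ and $\tau(0)$. Its proof is given in Section \ref{sec:proof}.

\begin{prop}\label{P:low}
Choose a joint eigenvalue for each even $\ell$. Suppose that one of the sequences $\ell\mathcal E$ and $-\ell\log|\zeta(0)|$ is bounded above. Then
\[
\mathcal E=-\frac{2\pi}N\log|\zeta(0)|+o(\ell^{-1}).
\]
\end{prop}

\begin{thrm}\label{T:energy}
For every $N\ge3$, in the orthogonal and in the symplectic case, the lowest eigenvalue of the Hamiltonian \eqref{H} satisfies \eqref{E0} as $\ell\to\infty$ through even integers.
\end{thrm}

\begin{proof}
For the dominant eigenvalue, Theorem \ref{T:free} gives $\log|\zeta(0)|=\pi(N-1)/(12\ell)+o(\ell^{-1})$. By Proposition \ref{P:low} its energy is the right hand side of \eqref{E0}. This bounds $E_0(\ell)$ from above.

The lowest eigenspace of $-\tau'(u_*)\tau(u_*)^{-1}$ contains a common eigenvector of all $\bt_{a,s}(u)$. For it $\ell\mathcal E$ is bounded above, so Proposition \ref{P:low} applies again. By Theorem \ref{T:zeros}(i), its $|\zeta(0)|$ is at most that of the dominant eigenvalue, up to $O(e^{-\delta\ell})$. This gives the matching lower bound.
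\end{proof}

\begin{exam}
For $N=3$ and $N=4$ the theorem gives, up to $o(\ell^{-1})$,
\begin{align*}
E_0(\ell)&=\Big(1-\frac{4\pi}{3\sqrt3}\Big)\ell+2\pi-\frac4{\sqrt3}\log(2+\sqrt3)-\frac{\pi^2}{9\ell},\\
E_0(\ell)&=\Big(1-\frac\pi2-\log2\Big)\ell+\frac\pi2\pm\frac{\pi-2\log(1+\sqrt2)}{\sqrt2}-\frac{\pi^2}{8\ell}.
\end{align*}
At $\ell=4$ these expressions equal $-2.71$ for $\mathfrak{so}_3$ and $-4.77$ for $\mathfrak{sp}_4$. The lowest singlet energies at that length are $(1-\sqrt{73})/3\approx-2.51$ and $-(3+\sqrt{41})/2\approx-4.70$.
\end{exam}

\begin{rmk}
In the orthogonal case $\varphi$ has zeros inside $\Sigma$. The usual prescription, which takes the solution of the inversion relation \eqref{prodq} without zeros in $\Sigma$, would give $f_{N/4-1/2}/(Nf_{N/4})$ and a wrong boundary energy.
\end{rmk}

\subsection{Proof of Proposition \ref{P:low}}\label{sec:proof}

We write $\mathcal E$ and $\log|\zeta(0)|$ as integrals of one signed measure against two kernels. The kernels agree far from the real axis, and we show that the measure is concentrated there.

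\emph{Step 1: the Poisson--Jensen formula.} The map $z=e^{2\pi iu/N}$ sends $\Sigma$ to the right half-plane, $0$ to $1$ and $u_*$ to $-i$. Let $w$ run over the zeros of $\zeta$ in the open half-plane, and let $\eta(y)$ be the value of $\log|\zeta|$ at $z=iy$. By \eqref{inv1}, $\eta$ vanishes to second order at $y=-1$. The Poisson--Jensen formula at $z=1$ and its normal derivative at $z=-i$ give
\begin{align}
-\log|\zeta(0)|&=\sum_w\log\Big|\frac{1+\bar w}{1-w}\Big|-\frac1\pi\int_\R\frac{\eta(y)\,dy}{1+y^2},\label{PJ1}\\
\frac N{2\pi}\,\mathcal E&=\sum_w\frac{2\re w}{|w+i|^2}-\frac1\pi\int_\R\frac{\eta(y)\,dy}{(1+y)^2}.\label{PJ2}
\end{align}
Let $\eta_+$ and $\eta_-$ be the positive and negative parts of $\eta$, and put
\[
M=\sum_w\frac{\re w}{1+|w|^2}+\int\frac{\eta_-\,dy}{1+y^2},\qquad M_+=\int\frac{\eta_+\,dy}{(1+y)^2}.
\]
Each right hand side above is at least $\delta M-CM_+$. So either hypothesis of the proposition implies
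\begin{equation}\label{M1}
M\le C(M_++\ell^{-1}).
\end{equation}

\emph{Step 2: a bound on $M_+$.} We use Cartan's estimate \cite[Lecture 11]{Lev96} in the following form. Let $f$ be holomorphic and bounded by $C$ in a fixed domain, and let $I$, $I'$ be fixed compact segments in it. If $\max_I|f|\ge e^{-m}$ with $m\ge1$, then the part of $I'$ on which $|f|<e^{-t}$ has length at most $C'e^{-\delta t/m}$.

Fix $x$ with $|x|\ge x_0$. We apply the estimate in the rectangle $|\re u|<N/4$, $|\im u-x|<x_0/2$, to vertical segments $|\im u-x|\le x_0/4$. Let $I$ be the segment on the imaginary axis. In this rectangle the $\theta_a$, $q_a^{\pm1}$ and $\varphi^{\pm1}$ are bounded. Put
\[
m=1+Me^{2\pi|x|/N},\qquad\lambda=\lambda(x).
\]

The mean of $-\log|\zeta|$ over $I$ is at most $Cm$. Indeed, the Green and Poisson kernels averaged over a fixed segment near $z=1$ are bounded by $C$ times the weights in $M$. The dilation that moves this segment to $I$ changes those weights by a factor at most $e^{2\pi|x|/N}$.

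Suppose that $\lambda/m$ exceeds a sufficiently large constant. Then $\max_I|\theta_1|\ge e^{-Cm}$. We claim that the same holds for every $\theta_a$, with a larger $C$. If it holds for $\theta_a$, Cartan's estimate gives a point of $I$ at which both $|\theta_a^\pm|\ge e^{-C'm}$. Here we use that $\frac12<\frac N4$. At this point $|D_a|\le Ce^{-\delta\lambda}$ is negligible, so \eqref{defect} gives $|\theta_{a+1}|\ge e^{-C''m}$. This proves the claim.

By Cartan's estimate again, the product of the $|\theta_a|$ in \eqref{inv2} exceeds $e^{-\delta\lambda}$ outside a set of length $Ce^{-\delta'\lambda/m}$, for any small fixed $\delta$. Since $\log|\zeta|\le C$ everywhere, we obtain
\[
\int_{|x'-x|\le x_0/4}\log^+|\zeta(u_*+ix')|\,dx'\le Ce^{-\delta\lambda/m}.
\]
This bound holds trivially when $\lambda/m$ is bounded, so it holds in all cases. The other edge of $\Sigma$ is covered by evenness, and the range $|x|\le x_0$ by \eqref{inv1}. Summing, with $\xi=e^{-2\pi|x|/N}$, we get
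\[
M_+\le Ce^{-\delta\ell}+C\int_0^1\exp\Big(-\frac{\delta\ell\xi}{1+M/\xi}\Big)d\xi\le C\big(\ell^{-1}+\sqrt{M/\ell}\,\big).
\]
Together with \eqref{M1} this gives
\begin{equation}\label{M2}
M+M_+=O(\ell^{-1}).
\end{equation}

\emph{Step 3: bounded regions do not contribute.} By \eqref{M2}, every subsequential limit of $\zeta$ in the interior of $\Sigma$ is a constant $\omega$ of modulus one. We pass to such a subsequence, so that $\theta_1\to\omega\varphi$. Define meromorphic functions by
\[
\phi_0=1,\qquad\phi_1=\omega\varphi,\qquad\phi_{a+1}=\frac{\phi_a^+\phi_a^-}{q_a\phi_{a-1}} .
\]
Their zeros and poles are real. By induction, \eqref{defect} shows that $\theta_a\to\phi_a$ at the non-real points with $|\re u|<\frac N4-\frac12$. By Vitali's theorem the convergence is locally uniform in the interior of $\Sigma$ outside $Z$.

Now use $\theta_1^-=(q_1\theta_2+D_1)/\theta_1^+$ near the line $\re u=u_*+\frac12$. It shows that $\theta_1\to\omega\varphi$ near the line $\re u=u_*$, apart from finitely many real points. Since $\theta_1$ is holomorphic there, the maximum principle removes these exceptions. By evenness, $\zeta\to\omega$ locally uniformly in the closed strip $\Sigma$.

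Fix $x_1>x_0$. For large $\ell$, the function $\zeta$ has no zeros in $\Sigma$ with $|\im u|\le x_1$. The $\theta_a$ in \eqref{inv2} are bounded below for $x_0\le|x|\le x_1$. So by Lemma \ref{L:inv}, the region $|\im u|\le x_1$ contributes an exponentially small amount to \eqref{PJ1} and to \eqref{PJ2}.

Outside this region, the ratio of corresponding kernels in \eqref{PJ1} and \eqref{PJ2} is $1+O(e^{-2\pi x_1/N})$, and the kernels are comparable with the weights in $M$ and $M_+$. By \eqref{M2},
\[
\limsup\,\ell\,\Big|\frac N{2\pi}\mathcal E+\log|\zeta(0)|\Big|\le Ce^{-2\pi x_1/N}.
\]
Letting $x_1\to\infty$ completes the proof. \qed

\section{Conclusions}

We have found the ground state energy of the alternating twisted Yangian chain up to $o(\ell^{-1})$, for all $N\ge3$ and both types of boundary. The absence of zeros, which is normally an assumption of the method of functional relations, holds here at every even length as a consequence of complete positivity.

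The results concern even length, the trivial boundary representation and the trivial twist matrix. The chains of \cite{GMR19,Reg23} are more general in each of these respects. Our argument uses the reflection symmetry of the chain, so two different boundaries would need a further idea.

We have not proved that the ground state of $H$ is unique, or that it is exactly the dominant eigenvector. The latter is false for $\ell=2$ in the orthogonal case, where $H=2P_{12}$ and the dominant eigenvector is the singlet. Proposition \ref{P:low} reduces the low-lying spectrum of $H$ to that of $\tau(0)$. Identifying this spectrum with that of a boundary conformal field theory remains open.

\appendix

\section{Appendix}\label{sec:app}

\subsection{The Hamiltonian}\label{app:H}

We prove Lemma \ref{L:H}. Put $\kappa=2/N$, $U=1-\kappa Q$ and $u=u_*+\varepsilon$. Then $U$ is a unitary involution, and
\[
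A=-(1-\varepsilon P)P,\qquad B=-\tfrac N2(1-\varepsilon\kappa U)U .
\]
Write $S=A_{01}X_0B_{01}$. Taking the trace gives
\[
\tau=(\tfrac N2\mp1-\varepsilon)X_1+\varepsilon X_1^t-\tfrac N2\varepsilon\tr X+O(\varepsilon^2).
\]
At $\varepsilon=0$ we have $X_1=(P_{12}\mp\kappa Q_{12})\tilde X$, with $\tilde X$ invertible and acting trivially at site $1$. A short computation in the algebra spanned by $1$, $P_{12}$ and $Q_{12}$ then gives
\begin{equation}\label{bdry}
-\tau'\tau^{-1}=-X_1'X_1^{-1}+P_{12}+\kappa^2Q_{12}+\kappa\,\frac{1\pm\kappa}{1\mp\kappa}.
\end{equation}

Next, move all permutations in $X_1=B_{12}A_{13}\cdots B_{1\ell}A_{1\ell}\cdots B_{13}A_{12}$ to the right. Up to a constant permutation on the right and a sign, $X_1$ becomes
\begin{multline*}
B_{12}(1-\varepsilon P_{13})B_{34}(1-\varepsilon P_{35})\cdots B_{\ell-1,\ell}\\
\times(1-\varepsilon P_{\ell-1,\ell})B_{\ell,\ell-3}(1-\varepsilon P_{\ell,\ell-2})B_{\ell-2,\ell-5}\cdots B_{41}(1-\varepsilon P_{42}).
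\end{multline*}
Conjugate by $U_{12}U_{34}\cdots U_{\ell-1,\ell}$ and then by $P_{12}P_{34}\cdots P_{\ell-1,\ell}$. This fixes the last three terms in \eqref{bdry}, and turns $-X_1'X_1^{-1}$ into
\[
\kappa\sum_{j=1}^{\ell-1}U_{j,j+1}+\sum_{j=1}^{\ell-2}U_{j+1,j+2}P_{j,j+2}U_{j+1,j+2}+P_{\ell-1,\ell}.
\]
The lemma follows from
\[
U_{23}P_{13}U_{23}=P_{13}-\kappa(Q_{12}Q_{23}+Q_{23}Q_{12})+\kappa^2Q_{23}.
\]

\subsection{Continuous Hahn polynomials}\label{app:Hahn}

We prove Lemma \ref{L:empty}. Introduce the difference operators
\begin{gather*}
\Delta h=h^+-h^-,\qquad\mathcal C_\alpha h=(\alpha-u)h^++(\alpha+u)h^-,\\
\mathcal R_{\alpha,\alpha'}h=(\alpha+u)(\alpha'+u)h^--(\alpha-u)(\alpha'-u)h^+ .
\end{gather*}
Define monic polynomials $h_n=h_n^{\mu,\nu}$, of degree $n$ and parity $(-1)^n$, by $h_0=1$ and
\begin{equation}\label{raise}
(\mu+\nu+n)h_{n+1}=\mathcal R_{\alpha,\alpha'}h_n,\qquad\alpha=\tfrac{\mu+n}2,\quad\alpha'=\tfrac{\nu+n}2 .
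\end{equation}
These are symmetric continuous Hahn polynomials \cite[Section 9.4]{KLS10}. Comparing coefficients of the shifts gives
\[
\Delta\mathcal R_{\alpha,\alpha'}=\mathcal R_{\alpha-1/2,\alpha'-1/2}\Delta+2(\alpha+\alpha'),\qquad
\mathcal C_{\alpha+1/2}\mathcal R_{\alpha,\alpha'}=\mathcal R_{\alpha+1/2,\alpha'-1/2}\mathcal C_\alpha .
\]
By induction on $n$,
\[
\Delta h_n=nh_{n-1},\qquad\mathcal C_\alpha h_n=\mu h_n^{\mu+1,\nu-1},\qquad\mathcal C_{\alpha'}h_n=\nu h_n^{\mu-1,\nu+1}.
\]
Also $h_n=\prod_{j=1}^n(u+\frac{n+1}2-j)$ when $\mu\nu=0$. The identity
\[
(\mathcal C_\alpha h)(\mathcal C_{\alpha'}h)+(\Delta h)(\mathcal R_{\alpha,\alpha'}h)=4\alpha\alpha'h^+h^-
\]
holds for any $h$. Set $h_{a,s}=h_s^{a,\bar a}$ in the orthogonal case and $h_{a,s}=h_a^{s,-N-s}$ in the symplectic case. In both cases the identity becomes
\[
(a+s)(\bar a+s)h_{a,s}^+h_{a,s}^-=s(N+s)h_{a,s+1}h_{a,s-1}+a\bar a\,h_{a+1,s}h_{a-1,s}.
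\]
By Weyl's dimension formula, this says that $d_{a,s}h_{a,s}$ satisfies \eqref{T}.

\emph{Identification with $T^\emptyset$.} Let $(m,n)=(a,s)$ in the orthogonal case and $(m,n)=(s,a)$ in the symplectic case. When $n=1$, every $Q_{ij}$ vanishes on $W_{a,s}$. So $T^\emptyset_{a,s}=d_{a,s}\rho_m$, where $\rho_m(u)$ is $\rho(\bm u)$ for a string of $m$ points with unit spacing centred at $u$. Counting pairs gives $\rho_m^+\rho_m^-=\rho_{m+1}\rho_{m-1}/r(2u)$. Hence
\[
\gamma_{a,s}(u)=\prod_{j=1}^n\frac{\rho_m(u+\frac{n+1}2-j)}{u+\frac{n+1}2-j}
\]
is a gauge factor, with zeros and poles in $\frac12\Z$.

The two solutions $T^\emptyset_{a,s}$ and $d_{a,s}h_{a,s}\gamma_{a,s}$ of \eqref{T} agree for $n=0$, $n=1$ and $m=0$. In the orthogonal case they also agree for $m=N$, by Lemma \ref{L:trace}(ii). These values determine the solution recursively in $n$, so the two coincide.

\emph{Zeros.} Consider the orthogonal case with $1\le a\le N-1$, or the symplectic case with $s\ge1$ and degree at most $N/2$. Put $\mu_0=\min(a,\bar a)$ or $\mu_0=s$ respectively. We claim that for $n\ge1$ the zeros of $h_n$ are real, more than $1$ apart, and smaller than $(\mu_0+n-1)/2$ in modulus. This is clear for $n=1$.

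Assume it for $n$, and let $z_1<\dots<z_n$ be the zeros. Put $u_0=(\mu_0+n)/2$. After division by $\mu+\nu+n$, the coefficients $(\alpha\pm u)(\alpha'\pm u)$ in \eqref{raise} are positive for $|u|<u_0$. Hence $h_{n+1}$ has the sign of $-h_n'(z_j)$ at both points $z_j\pm\frac12$. Also $h_{n+1}(u_0)>0$, and the sign at $-u_0$ follows by parity. So $h_{n+1}$ has a zero in each of the $n+1$ components of
\[
(-u_0,u_0)\setminus\bigcup_j[z_j-\tfrac12,z_j+\tfrac12].
\]
This proves the claim. By parity, the only possible zero in $[-\frac12,\frac12]$ is a simple zero at $0$.

In the symplectic case it remains to treat degrees above $N/2$. For $0\le a\le N/2$ we claim that
\[
h_{N-a,s}=h_{a,s}Z_a,\qquad Z_a=\prod_{j=0}^{N/2-a-1}\Big(u^2-\big(\tfrac{s+a+1}2+j\big)^2\Big).
\]
This is trivial for $a=N/2$. For $n=N-a$ one checks that $\mathcal R_{\alpha,\alpha'}(Z_ah)=-Z_{a-1}\Delta h$ for any $h$. Then \eqref{raise} and $\Delta h_a=ah_{a-1}$ give the claim for $a-1$. The zeros of $Z_a$ have modulus at least $1$, and the case $s=1$ gives the formulas stated in the lemma.

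\subsection{A Fourier integral}\label{app:F}

We show that $\sum_b\cG_{1b}*\log q_{b,1}=\log\varphi$. At $x=\pm\infty$ both sides equal $-\log N$, because $q_{b,1}(\infty)=d_{b+1,1}d_{b-1,1}/d_{b,1}^2$.

Put $y=e^{-|\omega|/2}$. For a positive function $F$, write the Fourier transform of $\log(F/F(\infty))$ as $-2\pi\langle F\rangle/|\omega|$. For a rational function, a real zero $z$ contributes $\frac12y^{2|z|}$ to $\langle F\rangle$, and a pole contributes the opposite. By \eqref{f-id},
\[
\langle f_d/f_{d'}\rangle=\frac{y^{2d}-y^{2d'}}{y^{N/2}+y^{-N/2}}
\]
for $d,d'>0$, and by analyticity for $d,d'>-N/4$. Thus $\langle\varphi\rangle$ equals
\[
\frac{y-y^N}{1+y^N}\quad\text{(orthogonal case)},\qquad\frac{y^{N+1}-y^N}{1+y^N}\quad\text{(symplectic case)}.
\]
The Fourier transform of $\cG_{1b}$ is $\wh\cG_{1b}=(y^b-y^{2N-b})/(1-y^{2N})$.

In the orthogonal case $q_{b,1}$ is a multiple of $u^2/(u^2-\frac14)$. So $\langle q_{b,1}\rangle=1-y$, and summing the geometric series gives the result.

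In the symplectic case let $n_b$ be the sum of $\frac12y^{2|z|}$ over the zeros $z$ of $h_{b,1}$. By Lemma \ref{L:empty},
\[
\langle q_{b,1}\rangle=n_{b+1}+n_{b-1}-(y+y^{-1})n_b+\tfrac12(y^{-1}-y)\,\mathbf 1_{b\text{ odd}} .
\]
Since $n_0=0$, $n_1=\frac12$ and $n_N=\sum_{j=1}^{N/2}y^{2j}$, we obtain
\begin{align*}
\sum_b\wh\cG_{1b}\langle q_{b,1}\rangle&=-n_1+\wh\cG_{1,N-1}n_N+\tfrac12(y^{-1}-y)\sum_{b\text{ odd}}\wh\cG_{1b}\\
&=-\frac12+\frac{y^{N+1}}{1+y^N}+\frac12\,\frac{1-y^N}{1+y^N}=\langle\varphi\rangle .
\end{align*}

\end{document}
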